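\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Three lens space summands by counting generators]{Three lens space summands by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caudell showed that a knot in the Poincar\'e homology sphere with a surgery to a connected sum of at least three lens spaces is a regular Seifert fiber. We give a short proof. Such a knot is fibered and has small genus, and comparing the ranks of two free groups shows that the surgery slope is central in the knot group.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background.}
Surgery on a regular fiber of a Seifert fibering over $S^2$, along the slope of the nearby fibers, splits the manifold into lens spaces, one for each exceptional fiber. The reducible surgeries on torus knots found by Moser \cite{Mos71} arise in this way. To what extent does such a surgery determine the knot? In $S^3$, Greene \cite{Gre15} showed that only torus knots and their cables have surgeries to non-trivial connected sums of lens spaces, which confirms a case of the cabling conjecture of Gonz\'alez-Acu\~na--Short \cite{GAS86}. This note concerns the Poincar\'e homology sphere $\mathcal P$.

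\subsection{The regular fiber.}
Up to isotopy, $\mathcal P$ has a single Seifert fibering \cite[Corollaire 4]{BO91}, so its regular fibers determine a single knot type $F$. The exceptional fibers have orders $2$, $3$, and $5$, and surgery on $F$ along the fiber slope is a connected sum of three lens spaces of these orders. Our purpose is to give a simpler proof of the converse.

\begin{thm}[Caudell {\cite[Theorem 1]{Cau21}}]\label{thm:main}
If some Dehn surgery on a knot $K\subset \mathcal P$ is a connected sum of three or more lens spaces, then $K$ is isotopic to $F$.
\end{thm}

\subsection{Counting generators.}
Suppose that $p/q$-surgery on $K$ is such a connected sum. Standard facts about L-space knots say that $K$ is fibered and that its genus satisfies $2g-1\leq |p/q|$. We play this against the following lower bound, whose proof is classical in nature.

\begin{thm}\label{thm:bound}
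Let $K$ be a fibered knot of genus $g$ in an integer homology sphere. Suppose that $K(p/q)$ is a connected sum of $n\geq 2$ lens spaces, of orders $a_1,\ldots,a_n$. Then
\begin{equation}\label{eq:bound}
2g-1\ \geq\ |p|\Big(n-1-\sum_{i=1}^n\frac1{a_i}\Big).
\end{equation}
If equality holds, then the exterior of $K$ has a Seifert fibering with fiber slope $p/q$.
\end{thm}

The reason is that the fundamental group of the fiber surface maps onto the commutator subgroup of $\pi_1(K(p/q))$. Both groups are free, and \eqref{eq:bound} compares their ranks. For $n\geq 3$, the upper and lower bounds are compatible only if the orders are $2,3,5$, in which case they read $29\leq 2g-1\leq 30/|q|$. Parity then forces equality in \eqref{eq:bound}, and Theorem \ref{thm:main} follows.

\subsection{Earlier work.}
The proof in \cite{Cau21}, modeled on \cite{Gre15}, starts from the same inequality $2g-1\leq |p/q|$. It makes the inequality strict using correction terms, sharp 4-manifolds, Fr\o yshov's theorem \cite{Fro96}, and the structure of changemaker lattices \cite{Gre13}. It then obtains an essential annulus from the intersection graph arguments of Matignon--Sayari \cite{MS03} and Hoffman \cite{Hof98}, and treats integral and non-integral slopes separately. None of these steps is needed here. In their place we use two standard results that do not enter that proof: the fiberedness of L-space knots, and Waldhausen's theorem on 3-manifold groups with center.

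The idea of bounding a reducing slope by the genus of a fibered knot is due to Gonz\'alez-Acu\~na--Short \cite[Proposition 1.4]{GAS86}, who treated surgeries with a homology sphere summand. The inequality \eqref{eq:bound} should be regarded as a variant of theirs. Bodish--DeYeso \cite[Section 4]{BD22}, following a suggestion of Lidman, applied that proposition to L-space knots in $S^3$. For knots in $S^3$ and $n=2$, they also proved a slice genus version of \eqref{eq:bound} using correction terms \cite[Corollary 1.6]{BD22}. Our treatment of equality borrows the familiar argument that an epimorphism between the groups of two fibered knots of the same genus is an isomorphism. What we add is the observation that, with three or more summands, equality is forced and identifies the knot.

\subsection{Organization.}
Section 2 quotes the one result that we need from Heegaard Floer homology and checks that it applies. Section 3 proves Theorem \ref{thm:bound}, without Floer homology, and deduces Theorem \ref{thm:main}.

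\subsection{Conventions.}
Manifolds are smooth and orientable, and homology has integer coefficients. For a knot $K$ in an integer homology sphere $Y$, we write $Y_K$ for its exterior, $\mu$ and $\lambda$ for its meridian and Seifert longitude, and $K(p/q)$ for the filling of $Y_K$ along $p\mu+q\lambda$. Thus $H_1(K(p/q))\cong\mathbb Z/p\mathbb Z$. We make no assumption on the sign of $p/q$. A lens space has finite non-trivial fundamental group, and its \emph{order} is the order of that group. (Allowing $S^1\times S^2$ as a summand would add no cases, because $H_1(K(p/q))$ is cyclic.) The commutator subgroup of a group $G$ is denoted by $G'$.

\section{Input from Floer homology.}

A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ is free of rank $|H_1(Y)|$. Lens spaces, their connected sums, and $\mathcal P$ are L-spaces \cite[Section 2]{OS05}. For knots in $S^3$, the next theorem is due to Ozsv\'ath--Szab\'o \cite{OS05, OS11}, Ghiggini \cite{Ghi08}, and Ni \cite{Ni07}. The general case is contained in the work of Rasmussen--Rasmussen \cite{RR17}.

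\begin{thm}\label{thm:floer}
Let $Y$ be an integer homology sphere L-space, and let $K\subset Y$ be a knot of genus $g$ whose exterior is irreducible and has incompressible boundary. If $K(p/q)$ is an L-space for some $q\neq 0$, then $K$ is fibered and $2g-1\leq|p/q|$.\qed
\end{thm}

Since \cite{RR17} uses different language, we indicate how to read off this statement. Normalize the Alexander polynomial so that $\Delta_K\in\mathbb Z[t]$, $\Delta_K(0)\neq0$, and $\Delta_K(1)=1$, and write $\Delta_K(t)/(1-t)=\sum_{i\geq0}c_it^i$. As $Y_K$ has two L-space fillings, each $c_i$ is $0$ or $1$ \cite[Propositions 1.3 and 1.4]{RR17}. So $c_0=1$, and $\Delta_K$ is monic by symmetry. By \cite[Corollary 2.3]{RR17}, $K$ is fibered and $\deg\Delta_K=2g$; hence $c_{2g-1}=\Delta_K(1)-1=0$. Because $c_0=1$ and $c_{2g-1}=0$, \cite[Theorem 1.6]{RR17} says that the L-space slopes form an interval in $\mathbb Q\cup\{1/0\}$ with neither of $\pm(2g-1)$ in its interior. This interval contains $1/0$, which gives the inequality.

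\begin{lem}\label{lem:exterior}
If $K\subset\mathcal P$ and $K(p/q)$ is a connected sum of lens spaces, then $q\neq0$, and $\mathcal P_K$ is irreducible with incompressible boundary.
\end{lem}

\begin{proof}
The manifold $\mathcal P$ is irreducible and is not a lens space, so it is not a summand of $K(p/q)$, by uniqueness of prime decompositions. Hence $q\neq0$, and $K$ does not lie in a ball. Every sphere in $\mathcal P_K$ bounds a ball in $\mathcal P$, and this ball must then miss $K$. A compressing disk for $\partial\mathcal P_K$ would have slope $\lambda$, so $K$ would bound a disk and lie in a ball.
\end{proof}

\section{A central element in the knot group.}

We use the following theorem to recognize Seifert fibered spaces.

\begin{thm}[Waldhausen \cite{Wal67}]\label{thm:center}
Let $M$ be a compact, orientable, irreducible 3-manifold with $H_1(M)$ infinite. If $\pi_1(M)$ has non-trivial center, then $M$ is Seifert fibered.\qed
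\end{thm}

We also use two elementary facts about Seifert fiberings; see \cite[Chapter VI]{Jac80}. First, if $M$ is Seifert fibered and $\partial M$ is a torus with fiber slope $h$, then the fibering extends over the filling of $M$ along any slope $s\neq h$. The core of the filling is a regular fiber when $s$ and $h$ intersect once. Second, a closed orientable Seifert fibered space is irreducible unless it is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$.

The rank formula below is classical \cite{Nie48}; we include a proof.

\begin{lem}\label{lem:rank}
Let $N$ be a connected sum of lens spaces of orders $a_1,\ldots,a_n$, and put $m=a_1\cdots a_n$. Then $\pi_1(N)'$ is free of rank $1+m\big(n-1-\sum_i 1/a_i\big)$.
\end{lem}

\begin{proof}
Cut $N$ along $n$ spheres into an $n$-times punctured 3-sphere $B$ and once-punctured lens spaces $L_1,\ldots,L_n$. The group $\pi_1(N)'$ is the fundamental group of the $m$-sheeted cover $\widetilde N$ with deck group $H_1(N)$. In this cover, $B$ and each of the spheres have $m$ lifts. Since $\pi_1(L_i)$ injects into $H_1(N)$, the preimage of $L_i$ consists of $m/a_i$ copies of its universal cover. Thus $\widetilde N$ is assembled from simply connected pieces glued along spheres. By van Kampen's theorem, it has the fundamental group of the dual graph, which is connected and has $nm$ edges and $m+\sum_i m/a_i$ vertices.
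\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $M$ be the exterior of $K$, let $\pi=\pi_1(M)$, and let $G=\pi_1(K(p/q))$. Note that $|p|=a_1\cdots a_n$. Since $H_1(M)\cong\mathbb Z$, the map $\pi\to\mathbb Z$ induced by the fibration $M\to S^1$ is the abelianization. So $\pi'$ is the fundamental group of the fiber surface, a free group of rank $2g$. The surjection $\varphi\colon\pi\to G$ induced by inclusion restricts to a surjection $\pi'\to G'$. Hence $G'$ has rank at most $2g$, and by Lemma \ref{lem:rank} this is \eqref{eq:bound}.

Now suppose that equality holds. Then $\pi'\to G'$ is a surjection between free groups of the same finite rank. It is therefore injective, as finitely generated free groups are Hopfian \cite[Proposition I.3.5]{LS77}. Let $r=\mu^p\lambda^q\in\ker\varphi$. For every $x\in\pi$,
\[
[r,x]\in\pi'\cap\ker\varphi=\{1\},
\]
so $r$ is central. It is non-trivial, since it represents $p\neq0$ in $H_1(M)$. The manifold $M$ is irreducible, being a bundle over $S^1$ with fiber a surface with boundary. By Theorem \ref{thm:center}, $M$ is Seifert fibered.

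If the fiber slope were not $p/q$, then $K(p/q)$ would be Seifert fibered. But $K(p/q)$ is reducible, and it is neither $S^1\times S^2$ nor $\mathbb{RP}^3\#\mathbb{RP}^3$ because its first homology is finite cyclic. So the fiber slope is $p/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\subset\mathcal P$ have genus $g$, and let $K(p/q)$ be a connected sum of $n\geq3$ lens spaces, of orders $a_1\leq\cdots\leq a_n$. Since $H_1(K(p/q))$ is cyclic, the $a_i$ are pairwise coprime. By Lemma \ref{lem:exterior} and Theorem \ref{thm:floer}, $K$ is fibered and $2g-1\leq|p/q|$. Together with Theorem \ref{thm:bound}, this gives
\begin{equation}\label{eq:squeeze}
|p|\Big(n-1-\sum_{i=1}^n\frac1{a_i}\Big)\ \leq\ 2g-1\ \leq\ \frac{|p|}{|q|}.
\end{equation}
In particular, $\sum_i(1-1/a_i)\leq2$. Each term of this sum is at least $1/2$, and at most one equals $1/2$, so $n=3$ and $1/a_1+1/a_2+1/a_3\geq1$. The solutions of the last inequality are
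\[
(2,2,k),\ (2,3,3),\ (2,3,4),\ (2,3,5),\ (2,3,6),\ (2,4,4),\ (3,3,3),
\]
and only $(2,3,5)$ is pairwise coprime. So $|p|=30$, and \eqref{eq:squeeze} becomes
\[
29\ \leq\ 2g-1\ \leq\ 30/|q|.
\]
It follows that $|q|=1$ and, as $2g-1$ is odd, that $2g-1=29$.

Equality thus holds in \eqref{eq:bound}, so $\mathcal P_K$ has a Seifert fibering with fiber slope $p/q$. This slope is integral, so it meets $\mu$ once. The fibering therefore extends to a Seifert fibering of $\mathcal P$ in which $K$ is a regular fiber. Hence $K$ is isotopic to $F$.
\end{proof}

\begin{rmk}
Apart from Lemma \ref{lem:exterior} and its own last sentence, the proof of Theorem \ref{thm:main} uses only that $\mathcal P$ is an integer homology sphere L-space. So let $Y$ be any such manifold, and let $K\subset Y$ have irreducible exterior with incompressible boundary. If a surgery on $K$ is a connected sum of three or more lens spaces, then their orders are $2,3,5$, and $K$ is a regular fiber of a Seifert fibering of $Y$. With only two summands, \eqref{eq:squeeze} no longer forces equality in \eqref{eq:bound}. Indeed, in $S^3$ equality holds for the reducible surgeries on torus knots, and fails for the surgeries to connected sums of lens spaces on their cables.
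\end{rmk}

\end{document}
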